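\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}}

\begin{document}
\title{Sharp asymptotics for the number of multidimensional partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_d(n)$ be the number of $(d-1)$-dimensional partitions of $n$. Oganesyan proved that $\log p_d(n)<7200\,n^{1-1/d}$ for $n\ge(30d)^{2d^2}$. We prove this inequality with the best possible constant $\pi\sqrt{2/3}$ for all $n\ge 14^d$, a range that is optimal up to the value of the base. We also show that for every $d$ the ratio $\log p_d(n)/n^{1-1/d}$ has a limit. The limit equals $d\,(d!)^{-1/d}\log 2$ up to an error exponentially small in $d$, and hence tends to $e\log 2$. Finally, we find the asymptotics of $\log p_d(n)$ as $d\to\infty$ for every rate of growth of $n$.
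\end{abstract}
\maketitle

\section{Introduction}
A finite set $Q\subset\Z_+^d$ is a \emph{lower set} if, together with any point $x$, it contains every $y\in\Z_+^d$ such that $y\le x$ coordinatewise. The heights of the columns of a lower set with $n$ points form a $(d-1)$-dimensional partition of $n$, and each such partition arises exactly once. We write $p_d(n)$ for the number of these sets, so that $p_2$ counts ordinary partitions and $p_3$ counts plane partitions.

\subsection{Small dimensions.}
The theorems of Hardy and Ramanujan \cite{HR} and of Wright \cite{W} give
\[
\log p_2(n)\sim\pi\sqrt{2/3}\;n^{1/2},\qquad \log p_3(n)\sim 3(\zeta(3)/4)^{1/3}n^{2/3},
\]
the constants being $2.565\ldots$ and $2.009\ldots$ Both rest on product formulas, which are not available for $d\ge4$. Bhatia, Prasad and Arora \cite{BPA} showed that $\log p_d(n)$ has order $n^{1-1/d}$ for each fixed $d$. Dai, Prymak, Shadrin, Temlyakov and Tikhonov \cite[Th.~1.5]{DPSTT} obtained the upper constant $\pi\sqrt{2/3}\,d^{\log d}$. By deleting arbitrary corners from a simplex, they also proved that
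\begin{equation}\label{low}
\frac{\log p_d(n)}{n^{1-1/d}}\ge\big(1-en^{-1/d}\big)^2\,\frac{d\log2}{(d!)^{1/d}}\qquad\text{for } d\ge 2,\ n\ge e^d.
\end{equation}
Yeliussizov \cite{Y} reduced the upper constant, as $n\to\infty$, to $d\zeta(d)^{1/d}$. A bound independent of the dimension was found by Oganesyan \cite[Th.~1]{O}: the ratio in \eqref{low} is less than $7200$ whenever $n\ge(30d)^{2d^2}$. Our first result is the sharp form of her theorem.

\begin{theorem}\label{t1}
For all $d\ge2$ and $n\ge14^d$,
\[
\frac{\log p_d(n)}{n^{1-1/d}}<\pi\sqrt{\frac23}.
\]
\end{theorem}

The case $d=2$ shows that the constant cannot be lowered. We have not optimized the base $14$, but by Corollary \ref{cor} below the ratio stays bounded only if $d=O(\log n)$. By \eqref{low}, it exceeds $0.6$ in the range of Theorem \ref{t1}.

Whether the ratio converges for a fixed $d\ge4$ is listed as an open question in \cite[Remark~2]{Y}, and convergence is still an assumption in the recent numerical study \cite{Mo}. We prove it, and we show that the simplex construction behind \eqref{low} is almost exact.

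\begin{theorem}\label{t2}
For every $d\ge2$ the limit $c_d:=\lim_{n\to\infty}n^{-(1-1/d)}\log p_d(n)$ exists. There are absolute constants $C,\delta>0$ such that
\[
\log2\le\frac{(d!)^{1/d}}{d}\,c_d\le\log2+Ce^{-\delta d}.
\]
In particular, $c_d\to e\log2=1.884\ldots$ as $d\to\infty$.
\end{theorem}

The error term has the right form, since by \cite[Section~4]{Y} the middle expression is at least $\log2+3^{1-d}\log\frac32$. We do not find the exact value of $c_d$ for any $d\ge 4$. Simulations suggest that $c_4\approx1.82$, see \cite{DG,Mo}.

\subsection{High dimensions.}
When $d$ grows together with $n$, the asymptotics of $\log p_d(n)$ was found in \cite[Th.~2]{O} for $d\ge n^{1-o(1)}$. The next theorem covers all rates of growth.

\begin{theorem}\label{t3}
Let $d\to\infty$ and $n=n(d)\ge2$.

(a) If $\frac{\log n}{d}\to\infty$, then $\log p_d(n)\sim (e\log2)\, n^{1-1/d}$.

(b) If $\frac{\log n}{d}\to\lambda\in(0,\infty)$, then $\log p_d(n)\sim\beta n$, where $\kappa,\beta>0$ are defined by
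\[
(1+\kappa)\log(1+\kappa)-\kappa\log\kappa=\lambda,\qquad e^{\beta\kappa}=1+e^{-\beta}.
\]

(c) If $\frac{\log n}{d}\to0$ and $\frac{\log n}{\log d}\to\infty$, then $\log p_d(n)\sim n\log\frac{d}{\log n}$.

(d) If $\frac{\log n}{\log d}\to\alpha\in[0,\infty)$ and $k=\lfloor\alpha\rfloor+1$, then
\[
\log p_d(n)\sim\max\Big\{k-\alpha,\frac\alpha k\Big\}(n-1)\log d.
\]
\end{theorem}

For instance, $p_d(4^d)^{1/4^d}$ tends to the golden ratio. For $\alpha\le1$, part (d) is contained in \cite{O}, where more precise estimates are given.

Our main tool, Lemma \ref{main}, bounds the number of lower sets between two given ones by the sizes of coordinate projections. Counting by successive questions, as in its proof, is a standard approach to Dedekind's problem, see \cite{K}. The closest result of this kind is due to Falgas-Ravry, R\"aty and Tomon \cite{FRT}, who count antichains in a box, with no constraint on the volume. Proposition \ref{wulff} is modelled on Shlosman's version of the Wulff construction \cite{S}. The proof of convergence follows the cutting and gluing scheme of the variational principles for random surfaces \cite{CKP,Sh,L}, although it uses none of their results.

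Section \ref{s2} contains the proofs of Theorems \ref{t1} and \ref{t2}. Section \ref{s3} contains the proof of Theorem \ref{t3} and of Corollary \ref{cor}, which gives the order of $\log p_d(n)$ for all $d$ and $n$.

\section{Lower sets in small dimensions}\label{s2}

For a vector $x$ we put $|x|=\sum_i x_i$. We write $\e_i$ for the basis vectors, $\one$ for their sum, and $P_i$ for the projection that deletes the $i$th coordinate. Three simple facts will be used throughout.

First, $p_d(n)$ is nondecreasing in $n$, as one sees by adding a point on the first axis.

Second, call $(x,i)$ a \emph{cut} of a lower set $Q$ if $x\in Q$ and $x+\e_i\notin Q$, and give it the \emph{weight} $x_i+1$. This is the number of points of $Q$ on the corresponding line, so (compare \cite[Section~5]{Y})
\begin{equation}\label{cuts}
\sum_{\text{cuts }(x,i)}(x_i+1)=d|Q|.
\end{equation}

Third, suppose that each member $Q$ of a finite family is determined by a sequence of choices. Suppose that at every step the alternatives are given \emph{costs}, depending on the earlier choices, with $\sum e^{-\text{cost}}\le1$. If $\ell(Q)$ is the total cost of $Q$, then $\sum_Qe^{-\ell(Q)}\le1$ (Kraft's inequality). In particular, the family has at most $e^{\max\ell}$ members.

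\smallskip
{\bf Definition.} A vector $F\in[0,\infty)^r$ is \emph{admissible} if, for any lower sets $Q^-\subset Q^+$ in $\Z_+^r$, the number of lower sets $Q$ with $Q^-\subset Q\subset Q^+$ is at most
\[
\exp\Big(\sum_{i=1}^rF_i\,|P_i(Q^+\setminus Q^-)|\Big).
\]

The admissible vectors form a closed set. A vector remains admissible if we permute or increase its coordinates, or append zeros to it (treat the $r$-dimensional slices separately). Moreover,
\begin{equation}\label{dom}
\parbox{0.85\textwidth}{if $G$ is admissible and, for each $j$, the sum of the $j$ smallest coordinates of $F$ is at least the same sum for $G$, then $F$ is admissible.}
\end{equation}
Indeed, number the directions so that the sizes $m_i$ of the projections decrease, and arrange $G$ in increasing order. Summation by parts gives $\sum F_im_i\ge\sum G_im_i$.

\begin{lemma}\label{main}
Let $r\ge2$ and $F\in[0,\infty)^r$. Put $S=F_2+\dots+F_r$ and $S_i=\sum_{2\le j<i}F_j$. Suppose that for every $D\subset\{2,\dots,r\}$,
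\begin{equation}\label{kraft}
\exp\Big(-S-\sum_{i\in D}S_i\Big)+\exp\Big(-F_1-S+\sum_{i\in D}F_i\Big)\le1.
\end{equation}
Then $F$ is admissible.
\end{lemma}

\begin{proof}
Order $\Sigma:=Q^+\setminus Q^-$ by increasing $x_1$, and order the points with equal $x_1$ by decreasing lexicographic order of $(x_2,\dots,x_r)$. We determine $Q$ by asking whether certain points belong to it.

At any moment, let $\In$ consist of the points of $\Z^r$ that have a negative coordinate, belong to $Q^-$, or are $\le$ a point with the answer ``yes''. Let $\Out$ consist of the points of $\Z^r_+$ that are outside $Q^+$ or are $\ge$ a point with the answer ``no''. These sets are disjoint, $\In$ is closed downwards, and $\Out$ is closed upwards. Call a pair $(y,y+\e_i)\in\In\times\Out$ \emph{exposed}, and give it the price $F_i$. A line contains at most one exposed pair.

The next question is about the first $x\in\Sigma$ that is in neither set. Every point that precedes $x$ or lies outside $\Sigma$ is in $\In\cup\Out$. Hence $x-\e_1\in\In$, and $x+\e_i\in\Out$ for $i\ge2$. Let
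\[
D:=\{i\ge2:\ x-\e_i\notin\In\}.
\]
If $i\in D$, then $x-\e_i\in\Sigma$. For $2\le j<i$, the point $x-\e_i+\e_j$ precedes $x$ or lies outside $\Sigma$, and it is not in $\In$. So it is in $\Out$.

The answer ``yes'' therefore exposes the new pairs $(x,x+\e_i)$ with $i\ge2$, and the new pairs $(x-\e_i,x-\e_i+\e_j)$ with $i\in D$, $2\le j<i$. Their total price is $S+\sum_{i\in D}S_i$. The answer ``no'' exposes the new pairs $(x-\e_i,x)$ with $i\notin D$, of total price $F_1+S-\sum_{i\in D}F_i$. By \eqref{kraft}, we may take these two numbers as the costs of the answers. All the pairs listed lie on lines that meet $\Sigma$, so the total cost of any $Q$ is at most $\sum_iF_i|P_i\Sigma|$.
\end{proof}

\begin{lemma}\label{vec}
(a) For $r\ge2$, the vector $\frac{\log2}{r-3/2}\,\one\in\R^r$ is admissible.

(b) If $F_1(F_2+\dots+F_r)\ge1$, then $F$ is admissible.

(c) For $m\ge6$, there is an admissible $F\in\R^{2m+1}$ with $\log2\le|F|\le\log2+2e^{-m/6}$ and $\max_i F_i\ge1/15$.
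\end{lemma}

\begin{proof}
(a) Put $q=r-3/2$, $j=|D\setminus\{2\}|$ and $t=j+1/2\le q$. Since $\sum_{i\in D}(i-2)\ge j(j+1)/2$, the left-hand side of \eqref{kraft} is at most
\[
\tfrac12\,2^{-(j^2+j+1)/(2q)}+\tfrac12\,2^{(t-1)/q}.
\]
For $j=0$ this is less than $1$. For $j\ge1$ we have $2^{(t-1)/q}\le1+(t-1)/q$, so it suffices to note that
\[
2^{-(j^2+j+1)/2}\le t^{-t}\le\Big(1-\frac{t-1}q\Big)^q.
\]
The second inequality is an equality at $q=t$, and its right-hand side increases with $q$. For $j=1,2,3$ the first one reads $1.5^3\le2^3$, $2.5^5\le2^7$, $3.5^7\le2^{13}$. For $j\ge4$ it follows from $t^2\le2^t$.

(b) The left-hand side of \eqref{kraft} is at most $e^{-S}+e^{-F_1}\le\frac1{1+S}+\frac1{1+F_1}\le1$.

(c) Put $F_1=e^{-m/6}$, and define $F_2,\dots,F_{m+1}$ by $F_2+\dots+F_i=\frac13(\frac45)^{m+1-i}$. Let the last $m$ coordinates be equal and such that $S=\log2+F_2$; they are less than $1/(2m)$. Then $F_2\le F_1$, $F_{m+1}=1/15$, and $F_i\le S_i/4$ for all $i\ge3$. With
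\[
X:=\sum_{i\in D}S_i,\qquad Y:=\sum_{i\in D\setminus\{2\}}F_i\le\min\{X/4,\log2\},
\]
condition \eqref{kraft} follows from $e^{-X}+e^{Y-F_1}\le2$.

If $X\le2$, then $e^{-X}+e^{X/4}\le2$ by convexity. If $X>2$ and $Y\le0.6$, we use $e^{-2}+e^{0.6}<2$. If $Y>0.6$, then $D$ contains more than $m/2$ of the last $m$ indices. So $X\ge m/6$ and $e^{-X}+e^{Y-F_1}\le F_1+2e^{-F_1}\le2$.
\end{proof}

We also need MacMahon's formula $\sum_n p_3(n)x^n=\prod_j(1-x^j)^{-j}$, see \cite{M}. For $b>0$ it gives
\begin{equation}\label{mac}
\log\sum_{n\ge0}p_3(n)e^{-bn}=\sum_{j\ge1}\frac1{4j\sinh^2(bj/2)}\le\frac{\zeta(3)}{b^2}.
\end{equation}

\begin{prop}\label{expl}
Let $d\ge4$ and $\Pi_d:=\prod_{r=4}^d(r-\frac32)$. If $k:=(n\Pi_d)^{1/d}-d/2>0$, then
\[
\log p_d(n)<\frac{dn\log2}{k}.
\]
\end{prop}

\begin{proof}
We describe $Q$ by \eqref{mac} near the origin and by Lemma \ref{vec}(a) further away. Then we average over the position of the border between the two regions.

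\step{Step 1. Octants.} For $x\in\Z_+^d$, let $J$ be the set of positions of its three largest coordinates, ties being resolved in favour of the smaller index. Let $z\in\Z_+^{d-3}$ be the vector of the other coordinates. The points with given $J$ and $z$ form a translate of $\Z_+^3$, which we call an \emph{octant}. Put $\omega(r)=r-\frac32$ for $r\ge4$ and $\omega(r)=0$ for $r\le3$, and let
\[
r_t(x):=\#\{i:x_i\ge t\},\qquad s_t(x):=\sum_{u=1}^t\omega(r_u(x)).
\]
Then $s_\infty(x)=|z|+\frac32\max_i z_i=:\|z\|$. This value is constant on each octant $O$, and we denote it by $s(O)$. We claim that
\begin{equation}\label{oct}
\sum_O(k-s(O))_+^3\le n.
\end{equation}
If $\xi$ is uniform in $[0,1]^{d-3}$, then $\mathbb E\|z+\xi\|\le\|z\|+d/2$. By Jensen's inequality, the sum in \eqref{oct} is thus at most
\[
\binom d3\int_{\R_+^{d-3}}(k+d/2-\|y\|)_+^3\,dy.
\]
On the cone $y_1\ge\dots\ge y_{d-3}\ge y_{d-2}:=0$ we have $\|y\|=\sum_j(j+\frac32)(y_j-y_{j+1})$. Hence $\{y\ge 0:\|y\|\le1\}$ has volume $1/\Pi_d$, and the last display equals $(k+d/2)^d/\Pi_d=n$.

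\step{Step 2. Blocks.} Fix $\tau\in(0,k]$. Call $x$ \emph{low} if $s_\infty(x)<\tau$. The low points form a finite union of octants. For any other $x$, let $T=T(x)\ge1$ be the least $t$ with $s_t(x)\ge\tau$, and let $I=I(x):=\{i:x_i\ge T\}$. Then $|I|\ge4$. The \emph{block} of $x$ is
\[
B:=\{y:\ y_i\ge T\text{ for }i\in I,\ \ y_i=x_i\text{ for }i\notin I\}.
\]
All $y\in B$ have the same $r_1,\dots,r_T$, hence the same $T$, $I$ and block. So the blocks partition the points that are not low.

For $i\in I$, the $i$th \emph{wall} of $B$ is $W_i:=\{y-\e_i:y\in B,\ y_i=T\}$. A point $w\in W_i$ has $s_{T-1}(w)=s_{T-1}(x)<\tau$. Therefore either $w$ is low, or $T(w)\ge T$ and $I(w)\subset I\setminus\{i\}$.

\step{Step 3. Costs.} Put $b=4/(3k)$ and $\pi_O=(1-s(O)/k)_+$. To describe a lower set $Q$ with $n$ points, we first choose $Q\cap O$ for each low octant. This is a translated plane partition, so by \eqref{mac} we may give it the cost
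\[
\frac b{\pi_O}|Q\cap O|+\frac{\zeta(3)\pi_O^2}{b^2}.
\]
Then we go through the blocks that meet $[0,n)^d$, in order of increasing $|I|$. When we reach $B$, its walls are already described, by Step 2. The points of $B$ whose projections on all the walls belong to $Q$ form a translated lower set. It contains $Q\cap B$, and its $i$th projection has at most $|Q\cap W_i|$ points. By Lemma \ref{vec}(a), we may give every choice of $Q\cap B$ the cost
\[
\frac{\log2}{\omega(|I|)}\sum_{i\in I}|Q\cap W_i|.
\]
If $\ell_\tau(Q)$ is the total cost, then $\sum_Qe^{-\ell_\tau(Q)}\le1$.

\step{Step 4. Averaging.} Let $\tau$ be uniform in $(0,k]$. By Jensen's inequality $\sum_Qe^{-\mathbb E\ell_\tau(Q)}\le1$, so $\log p_d(n)\le\max_Q\mathbb E\ell_\tau(Q)$.

An octant is low with probability $\pi_O$. By \eqref{oct}, the expected cost of the octants is at most
\[
bn+\frac{\zeta(3)}{b^2}\sum_O\pi_O^3\le\Big(\frac43+\frac{9\zeta(3)}{16}\Big)\frac nk<\frac{3n\log2}k.
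\]
Now fix $w\in Q$ and a direction $i$, and put $x=w+\e_i$, $t=x_i$. The point $w$ lies on the $i$th wall of a block exactly when $s_{t-1}(x)<\tau\le s_t(x)$. This has probability at most $\omega(r_t(x))/k$, and in this case $|I|=r_t(x)$. So the pair $(w,i)$ contributes at most $(\log2)/k$ to the expected cost. It contributes nothing unless $r_t(x)\ge4$, that is, unless three coordinates of $w$ exceed $w_i$. This holds for at most $d-3$ directions. Hence the expected cost of the blocks is at most $(d-3)n(\log2)/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $d=2$ the inequality is classical \cite[Th.~14.5]{A}. For $d=3$, inequality \eqref{mac} with $b=\frac43n^{-1/3}$ gives $\log p_3(n)<2.01\,n^{2/3}$.

For $d\ge4$ we have $\Pi_d>(0.307d)^d$. Indeed, for $d=4,\dots,9$ the left-hand side is at least $2.5$, $8.75$, $39.3$, $216$, $1407$, $10557$, and the right-hand side is less than $2.3$, $8.6$, $39.1$, $212$, $1325$, $9400$. For $d\ge9$, passing from $d$ to $d+1$ multiplies $\Pi_d/d^d$ by more than $\frac{d-1/2}{e(d+1)}>0.307$. So for $n\ge14^d$, Proposition \ref{expl} gives
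\[
\frac{\log p_d(n)}{n^{1-1/d}}<\frac{\log2}{0.307-1/28}<2.56<\pi\sqrt{\frac23}.\qedhere
\]
\end{proof}

We turn to Theorem \ref{t2}. In the next three statements $d\ge3$ is fixed, $N=n^{1/d}$, and the constants $C$ may depend on $d$. We first bound the contribution of a few slices, in the manner of \cite{BPA}.

\begin{lemma}\label{slices}
Let $0<\eta<1$, let $n$ be large, and let $T\subset\Z_+$ have at most $3\eta N$ elements. Then the lower sets with $n$ points have at most $\exp(C\eta^{1/(d-1)}N^{d-1})$ different traces on the union of the hyperplanes $x_i=t$ with $1\le i\le d$, $t\in T$.
\end{lemma}

\begin{proof}
The trace consists of at most $3d\eta N$ lower sets of dimension $d-1$, whose sizes $m_j$ add up to at most $dn$. The sizes can be chosen in $e^{O(N\log N)}$ ways. By Theorem \ref{t1} and H\"older's inequality,
\[
\sum_j\log p_{d-1}(m_j)\le C\sum_jm_j^{\frac{d-2}{d-1}}\le C(\eta N)^{\frac1{d-1}}n^{\frac{d-2}{d-1}}=C\eta^{\frac1{d-1}}N^{d-1}.\qedhere
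\]
\end{proof}

\begin{prop}\label{wulff}
Let $K_d$ be the set of vectors in $(0,\infty)^d$ that are not admissible. Then
\[
\limsup_{n\to\infty}N^{1-d}\log p_d(n)\le d\,(\vol K_d)^{1/d}.
\]
\end{prop}

\begin{proof}
For $y\in(0,\infty)^d$, let $g(y)$ be the least $\lambda$ such that $\lambda y$ is admissible. The function $g$ is nonincreasing and homogeneous of degree $-1$.

\step{Step 1. An isoperimetric inequality.} Let $|Q|=n$. To a cut $(x,i)$ there corresponds the face $\{y\in x+[0,1]^d:y_i=x_i+1\}$ of the body $Q+[0,1]^d$. A ray from the origin in a strictly positive direction leaves this body at a single point. So the cones over the interiors of these faces are disjoint. The points $\lambda y$, with $y$ interior to the face and $0<\lambda<g(x+\one)$, lie in $K_d$ and fill a pyramid of volume $(x_i+1)g(x+\one)^d/d$. Hence
\[
\sum_{\text{cuts}}(x_i+1)g(x+\one)^d\le d\vol K_d,
\]
and by \eqref{cuts} and H\"older's inequality,
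\begin{equation}\label{iso}
\sum_{\text{cuts}}(x_i+1)g(x+\one)\le d\,(\vol K_d)^{1/d}N^{d-1}.
\end{equation}

\step{Step 2. Counting in boxes.} Put $t_0=\lceil\eta N\rceil$ and $t_{j+1}=\lfloor(1+\eta)t_j\rfloor$, stopping at the first $t_j\ge n$. For large $n$, Lemma \ref{slices} applies to $T=\{0,\dots,t_0\}\cup\{t_1,t_2,\dots\}$. Fix the trace of $Q$ on these hyperplanes. The rest of $Q$ lies in boxes $B=\{x:b_i<x_i<b_i'\text{ for all }i\}$, where $b_i,b_i'$ are consecutive terms of $(t_j)$.

Let $Q^+$ consist of those $x\in B$ whose projections on all the walls $x_i=b_i$ belong to $Q$. Let $Q^-$ consist of those whose projection on some wall $x_i=b_i'$ belongs to $Q$. These are translated lower sets determined by the trace, and $Q^-\subset Q\cap B\subset Q^+$. A line in direction $i$ that meets $Q^+\setminus Q^-$ carries a cut $(x,i)$ with $b\le x\le b'-\one$, and different boxes and lines give different cuts.

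In $B$ we use the admissible vector $g(b)b$. Since $x+\one\le(1+\eta)b$, we have
\[
g(b)b_i\le(1+\eta)(x_i+1)g(x+\one).
\]
By \eqref{iso}, at most $\exp((1+\eta)d(\vol K_d)^{1/d}N^{d-1})$ lower sets have the given trace. It remains to apply Lemma \ref{slices} and let $\eta\to0$.
\end{proof}

\begin{prop}\label{limit}
The sequence $N^{1-d}\log p_d(n)$ converges.
\end{prop}

\begin{proof}
Let $\bar c$ be its upper limit, which is finite by Theorem \ref{t1}. For a bounded $\Omega\subset\R^d$, let $a(\Omega)$ be the number of antichains in $\Omega\cap\Z^d$, and put
\[
\mu(\Omega):=\limsup_{N\to\infty}N^{1-d}\log a(N\Omega).
\]
The function $\mu$ is monotone and finitely subadditive. An antichain in a $p\times q$ grid is determined by the rows and columns it occupies, so there are at most $\sum_j(pq)^j/j!^2\le e^{2\sqrt{pq}}$ of them. Cutting $\Omega$ into planes and using the Cauchy--Schwarz inequality, we get
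\begin{equation}\label{two}
\log a(\Omega)\le2\sqrt{|P_i(\Omega\cap\Z^d)|\,|P_j(\Omega\cap\Z^d)|}\qquad(i\ne j).
\end{equation}

Write $x=(u,t)$ if $x=u+t\one$ with $u\in H:=\one^\perp$, and put $\nu(u)=\max_i(-u_i)$. Then $(u,t)\le(u',t')$ if and only if $t'-t\ge\nu(u'-u)$.

\step{Step 1. A limiting surface.} Fix $\varepsilon>0$. Take a small $\eta$, and put $L=\lceil\eta N\rceil$ and $R=\eta^{1-d}$. If $|Q|=n$, the lower set $\{x\in\Z_+^d:x+L\one\in Q\}$ lies in $[0,RN]^d$, because its points satisfy $x_iL^{d-1}\le n$. Let $\mathcal Q_N$ be the family of nonempty lower sets in $[0,RN]^d$ with at most $N^d$ points. By Lemma \ref{slices}, we can fix $\eta$ so that
\begin{equation}\label{many}
\limsup_{N\to\infty} N^{1-d}\log|\mathcal Q_N|>\bar c-\varepsilon.
\end{equation}
From now on $C$ may also depend on $R$.

Let $\mathcal Y$ be the family of nonempty compact sets $Y\subset[0,R]^d$ of volume at most $1$ that contain the box $[0,y]$ together with each point $y$. The volume of sets with the latter property is continuous in the Hausdorff metric, so $\mathcal Y$ is compact. The function
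\[
h_Y(u):=\max_{(u',t')\in Y}\big(t'-\nu(u'-u)\big)
\]
depends continuously on $Y$ in the uniform norm, and it satisfies
\begin{equation}\label{lip}
h_Y(u')-h_Y(u)\le\nu(u'-u).
\end{equation}
Let $\Gamma(Y)$ be the part of its graph that lies in $Y$. Any neighbourhood of the compact set $\Gamma(Y)$ contains $\Gamma(Y')$ for all $Y'$ close to $Y$.

For $Q\in\mathcal Q_N$, the set $Y_Q:=\bigcup_{x\in Q}[0,x/N]$ belongs to $\mathcal Y$. The antichain of maximal points of $Q$ lies in $N\Gamma(Y_Q)$ and determines $Q$. It follows that for some $Y\in\mathcal Y$,
\begin{equation}\label{surf}
\mu(\Omega)\ge\bar c-\varepsilon\quad\text{for every bounded open }\Omega\supset\Gamma(Y).
\end{equation}
Otherwise, by compactness, there would be finitely many sets $\Omega$ with $\mu(\Omega)<\bar c-\varepsilon$ such that each $\Gamma(Y_Q)$ lies in one of them, contrary to \eqref{many}. Fix this $Y$. Write $h=h_Y$ and $\Gamma=\Gamma(Y)$, and let $E$ be the projection of $\Gamma$ on $H$.

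\step{Step 2. Flat pieces.} Fix a small $\theta>0$. By Rademacher's theorem, $h$ has an affine tangent function $l$ at almost every point of $E$. By \eqref{lip}, the gradient in $\R^d$ of $(u,t)\mapsto t-l(u)$ has nonnegative coordinates. Call the point \emph{regular} if they are all positive. In this case there is $\rho\in(0,1]$ such that
\begin{equation}\label{strict}
l(u')-l(u)\le\nu(u'-u)-\rho\|u'-u\|_2\qquad(u,u'\in H),
\end{equation}
and we put $\xi=\rho\theta/6$. Otherwise the graph of $l$ is parallel to some $\e_i$, and we put $\xi=\theta^2$.

On every sufficiently small cube in $H$ centred at the point, $|h-l|<\xi\gamma$, where $\gamma$ is the side of the cube. By Vitali's theorem, finitely many disjoint closed cubes $A_j$ of this kind, with sides $\gamma_j\le\theta$, cover $E$ up to a set of measure $\theta$. Note that $\sum_j\gamma_j^{d-1}\le C$. Let $A_j'$ be the concentric open cube with side $(1-\theta)\gamma_j$, and define the \emph{plates}
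\[
\Omega_j:=\{(u,t):\ u\in A_j',\ |t-l_j(u)|<\xi_j\gamma_j\}.
\]

The compact set $E\setminus\bigcup_j A_j'$ has measure at most $C\theta$. So the part of $\Gamma$ above it is covered by finitely many open cubes of $\R^d$ with $\sum(\text{side})^{d-1}\le C\theta$. By \eqref{two}, these cubes contribute at most $C\theta$ to $\mu$. A nonregular plate has diameter at most $C\gamma_j$ and lies within $C\theta^2\gamma_j$ of a hyperplane parallel to some $\e_i$. So \eqref{two} gives $\mu(\Omega_j)\le C\theta\gamma_j^{d-1}$ for such a plate.

From now on we keep only the regular plates. By \eqref{surf}, we can fix a number $N$, with $N\xi_j\gamma_j>1$ for all $j$, such that
\begin{equation}\label{plates}
\sum_j\log a(N\Omega_j)\ge(\bar c-\varepsilon-C\theta)N^{d-1}.
\end{equation}

\step{Step 3. Copying the plates.} Let $m$ be a large integer, and put $\tilde h(u)=mh(u/m)$, $\tilde l_j(u)=ml_j(u/m)$. Pack $\lfloor(1-\theta)m\rfloor^{d-1}$ translates of $A_j$ into the closure of $mA_j'$. Over each of them place the corresponding translate of $\Omega_j$, centred on the graph of $\tilde l_j$. We claim that points $(u,t)$ and $(u',t')$ of two different copies satisfy
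\begin{equation}\label{gap}
t'-t\le\nu(u'-u)-\min_j\xi_j\gamma_j.
\end{equation}
If both are copies of $\Omega_j$, then $\|u'-u\|_2\ge\theta\gamma_j$, and \eqref{strict} gives $t'-t\le\nu(u'-u)-6\xi_j\gamma_j+2\xi_j\gamma_j$.

If they are copies of $\Omega_j$ and $\Omega_{j'}$ with $j\ne j'$, let the segment from $u$ to $u'$ leave $mA_j$ at $v$ and enter $mA_{j'}$ at $v'$. Then $\|v-u\|_2\ge m\theta\gamma_j/2$, so by \eqref{strict},
\[
\tilde h(v)-t\le\tilde l_j(v)-\tilde l_j(u)+2m\xi_j\gamma_j\le\nu(v-u)-m\xi_j\gamma_j.
\]
In the same way $t'-\tilde h(v')\le\nu(u'-v')$, while $\tilde h(v')-\tilde h(v)\le\nu(v'-v)$ by \eqref{lip}. Since $\nu$ is additive along the segment, adding the three inequalities gives \eqref{gap}.

\step{Step 4. Counting.} Dilate all the copies by $N$, and round their translation vectors to the nearest integer vectors. By \eqref{gap} and the choice of $N$, points of different copies are incomparable. So antichains in the copies can be chosen independently, and their union is an antichain.

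All the copies lie within $C\theta mN$ of $mNY$. After a shift by $\lceil C\theta mN\rceil\one$, these antichains generate distinct lower sets in $\Z_+^d$. Since $\vol Y\le1$, each of them has at most $(1+C\theta)(mN)^d$ points for large $m$.

Given a large $n$, take the largest $m$ for which this bound does not exceed $n$. There are at most $(n+1)p_d(n)$ lower sets with at most $n$ points, so \eqref{plates} yields
\[
\liminf_{n\to\infty}\frac{\log p_d(n)}{n^{1-1/d}}\ge\frac{(1-\theta)^{d-1}}{1+C\theta}\,(\bar c-\varepsilon-C\theta).
\]
Let $\theta\to0$, and then $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
The limit exists by \cite{HR} for $d=2$ and by Proposition \ref{limit} for $d\ge3$. The lower bound follows from \eqref{low}. For the upper bound we may assume that $d$ is large, and by Proposition \ref{wulff} it suffices to estimate $\vol K_d$.

Let $m=\lfloor\varepsilon d\rfloor$ and $r=2m+1$, where $\varepsilon$ is a small absolute constant. Let $G$ be the vector of Lemma \ref{vec}(c) with $d-r$ zeros appended. Put $\sigma=|G|<1$ and $s=\sigma-\frac1{15}>\frac12$. For $x\in K_d$, let $x_1^*\ge\dots\ge x_d^*$ be its coordinates, and put $v=x^*_{r+1}+\dots+x^*_d$.

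By \eqref{dom}, either $|x|<\sigma$ or $v<s$. The points with $|x|<\sigma$ have volume $\sigma^d/d!$. By Lemma \ref{vec}(b) we have $x_1^*v<1$. Also $x_2^*+\dots+x_r^*<2$, by \eqref{dom} applied to the admissible vector $(1,1,0,\dots,0)$. So the points of $K_d$ with $v<s$ have volume at most
\[
r\binom dr\frac{2^{r-1}}{(r-1)!}\int_{z\in\R_+^{d-r},\,|z|<s}\frac{dz}{|z|}
=r\binom dr\frac{2^{r-1}}{(r-1)!}\cdot\frac{s^{d-r-1}}{(d-r-1)\,(d-r-1)!}.
\]
This is at most
\[
\frac{\sigma^d}{d!}\cdot d^2\binom dr^24^{r+1}\Big(\frac{14}{15}\Big)^d,
\]
and the second factor is exponentially small in $d$ if $\varepsilon$ is small enough. Thus $(d!\vol K_d)^{1/d}\le\sigma+O(e^{-\delta d})$ for some $\delta>0$. Since $\sigma\le\log2+2e^{-m/6}$, the theorem follows.
\end{proof}

\section{Lower sets in high dimensions}\label{s3}

The \emph{level} of a point $x$ is $|x|$. Its \emph{lower} and \emph{upper neighbours} are the points $x-\e_i$ and $x+\e_i$ that lie in $\Z_+^d$. For a lower set $Q$, let $A(Q)$ be the set of points outside $Q$ all of whose lower neighbours belong to $Q$. We write $\Delta_j^m:=\{x\in\Z_+^m:|x|\le j\}$, so that $|\Delta^m_j|=\binom{m+j}j$.

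\begin{proof}[Proof of Theorem \ref{t3} (a)]
Both $(d!)^{1/d}$ and $\Pi_d^{1/d}$ are asymptotic to $d/e$, and $n^{1/d}\to\infty$. So the claim follows from \eqref{low} and Proposition \ref{expl}.
\end{proof}

\begin{lemma}\label{add}
Let $n\ge2$, let $k\ge1$ be an integer, and put $g:=\binom{d+k}k+n\min\{d/k,\,n^{1/k}\}$. Then $|A(Q)|\le g$ for every lower set $Q$ with $n$ points, and
\[
\log p_d(n)\le(n-1)\log\Big(e+\frac{eg}{n-1}\Big).
\]
\end{lemma}

\begin{proof}
There are $\binom{d+k}k$ points of level at most $k$. A point $x\in A(Q)$ gives the cuts $(x-\e_i,i)$, of total weight $|x|$. By \eqref{cuts}, at most $dn/k$ points of $A(Q)$ have level greater than $k$.

Next, write a point of level $j+1$ as a sum of $j+1$ basis vectors, and record their indices in nondecreasing order. If the point is in $A(Q)$, deleting any entry gives the record of a point of $Q$. So if $Q$ has $n_j$ points of level $j$, the Loomis--Whitney inequality \cite{LW} shows that $A(Q)$ has at most $n_j^{1+1/j}$ points of level $j+1$. The sum of these bounds over $j\ge k$ is at most $n^{1+1/k}$.

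Finally, go through the points $x\ne0$ level by level, and ask whether $x\in Q$ only if all its lower neighbours are in $Q$. We get $n-1$ positive and at most $g$ negative answers. The positions of the positive ones determine $Q$, so $p_d(n)\le\binom{n-1+\lfloor g\rfloor}{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (d)]
The upper bound follows from Lemma \ref{add}, since $g/(n-1)\le d^{k-\alpha+o(1)}+d^{\alpha/k+o(1)}$. If $\alpha=0$, the lower bound follows from $p_d(n)\ge\binom d{n-1}$.

Let $\alpha>0$. Suppose that $0<\mu<1$ and an integer $j\ge 1$ satisfy $\mu(j-1)<\alpha<\mu j$, and put $m=\lfloor d^\mu\rfloor$. The set $\Delta^m_{j-1}$ has $o(n)$ points, and we may complete it to a lower set of size $n$ by any of the $d^{\mu j+o(1)}$ points of level $j$ in $\Z_+^m$. Thus $\log p_d(n)\ge(\mu j-\alpha-o(1))\,n\log d$. It remains to take $j=k$ with $\mu\uparrow1$, and $j=k+1$ with $\mu\uparrow\alpha/k$.
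\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} (c)]
Fix $\varepsilon\in(0,1)$, and let $k$ be the largest integer with $\binom{d+k}k\le\varepsilon n$. The hypotheses give $k\to\infty$ and $k<d$, so that
\[
2^k\le\varepsilon n<\big(e(1+d/k)\big)^{k+1}.
\]
Hence $\log(d/k)\sim\log(d/\log n)\to\infty$. Lemma \ref{add} with $g\le n(1+d/k)$ gives the upper bound.

Let $m$ be the largest integer with $|\Delta^m_{k+1}|\le\varepsilon n$. Then $m<d$ and $\binom{m+k+2}{k+1}>\varepsilon n\ge(d/k)^k$, whence $\log(m/k)\sim\log(d/k)$. Since $|\Delta^{m+1}_{k+1}|/|\Delta^m_{k+1}|\to1$, we have $|\Delta^m_{k+1}|\sim\varepsilon n$. So $\Z_+^m$ has $(1+o(1))\varepsilon nm/k$ points of level $k+2$. Adding any $\lfloor(1-\varepsilon)n\rfloor$ of them to $\Delta^m_{k+1}$, we get $\log p_d(n)\ge(1-\varepsilon-o(1))\,n\log(d/k)$.
\end{proof}

In the remaining case the upper bound uses a small set of points that forces a large part of $Q$. This device comes from the container method of Kleitman and Winston \cite{KW}.

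\begin{proof}[Proof of Theorem \ref{t3} (b)]
By Stirling's formula, if $m/d\to 1$ and $j/d\to x>0$, then $\frac1d\log|\Delta_j^m|$ tends to $(1+x)\log(1+x)-x\log x$. This is an increasing function of $x$.

\step{Step 1. The lower bound.} Put $m=d-\lfloor\sqrt d\rfloor$, and take the largest $j$ with $|\Delta^m_j|\le nd^{-1/4}$. Then $j/d\to\kappa$, and $|\Delta^m_j|$ has order $nd^{-1/4}$. Let $M$ be the number of points of level $j$ in $\Z_+^m$, so that $|\Delta^m_{j-1}|=Mj/m$. Put
\[
\rho=\frac1{1+e^\beta},\qquad t=\bigg\lfloor\frac{n-|\Delta^m_j|}{|\Delta^m_{j-1}|+\rho M}\bigg\rfloor.
\]
The number $t$ has order $d^{1/4}$, so $t\le d-m$ and $tM\sim n/(\kappa+\rho)$. In $\Z_+^m\times\Z_+^{d-m}$, take the sets $\Delta^m_j\times\{0\}$ and $\Delta^m_{j-1}\times\{\e_i\}$ for $i\le t$. Add any $\lfloor\rho tM\rfloor$ of the $tM$ points $(x,\e_i)$ with $|x|=j$ and $i\le t$. The results are lower sets of the same size, which is at most $n$. Since
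\[
-\rho\log\rho-(1-\rho)\log(1-\rho)=\beta\rho+\log(1+e^{-\beta})=\beta(\rho+\kappa),
\]
there are $e^{(\beta+o(1))n}$ of them.

\step{Step 2. A description of $Q$.} Fix $\kappa'\in(0,\kappa)$, and let $\beta'$ correspond to it as $\beta$ does to $\kappa$. Put $k=\lfloor\kappa'd\rfloor$, $a=\beta'(1+\kappa')$ and $b=\beta'\kappa'$. Then $e^{-a}+e^{-b}=1$, and $|\Delta^d_k|\le ne^{-\delta d}$ for some $\delta>0$ and all large $d$.

Let $|Q|=n$ and $\bar Q=Q\cup A(Q)$. By Lemma \ref{add}, $|\bar Q|=O(n)$. For $S\subset\bar Q$, let $\partial S\subset Q$ be the set of lower neighbours of the points of $S$. Fix a set $S=S(Q)\subset\bar Q$ that maximizes $|\partial S|-d^{1/4}|S|$. Then $|S|\le nd^{-1/4}$, and each point of $\bar Q$ has at most $d^{1/4}$ lower neighbours outside $\partial S$.

We first choose $Q^*:=\{x\in Q:\max_ix_i\ge d^3\}$. This set is determined by the points $x$ of the cuts $(x,i)$ of weight greater than $d^3$. By \eqref{cuts} there are at most $n/d^2$ such points. They satisfy $\prod_i(x_i+1)\le n$, and this inequality has at most $n^2\zeta(2)^d=e^{O(d)}$ solutions. So $Q^*$ can be chosen in $e^{o(n)}$ ways.

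Then we proceed by levels. Suppose that $Q$ is known below level $j$, so that $\bar Q$ is known on level $j$. For each upper neighbour of this level of $\bar Q$, ask whether it is in $S$, at the cost $2\log d$ for ``yes'' and $2d^{-2}$ for ``no''. This determines $\partial S$ on level $j$. For each point of $\bar Q\setminus(\partial S\cup Q^*)$ on level $j$, ask whether it is in $Q$, at the cost $a$ for ``yes'' and $b$ for ``no''.

There are at most $d|\bar Q|$ questions about $S$, so they cost $o(n)$ in total. With $Q_0:=Q\setminus(\partial S\cup Q^*)$, the total cost of $Q$ is
\begin{equation}\label{cost}
a|Q_0|+b|A(Q)|+o(n).
\end{equation}

\step{Step 3. Estimating the cost.} We set aside two kinds of points of $Q_0$. The first are those with more than $\sqrt d$ upper neighbours in $\bar Q$. There are at most $d^{1/4}|\bar Q|/\sqrt d=o(n)$ of them. The second are those that differ from a point of $\Delta^d_k$ in at most $\sqrt d$ coordinates. As all coordinates in $Q_0$ are less than $d^3$, there are at most $|\Delta_k^d|\,d^{4\sqrt d}=o(n)$ of them.

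For any other $y\in Q_0$, the cuts $(y,i)$ with $y+\e_i\notin\bar Q$ have total weight at least $k+d-\sqrt d$. For each $x\in A(Q)\setminus\Delta^d_k$, the cuts $(x-\e_i,i)$ have total weight $|x|>k$. All these cuts are distinct, so \eqref{cuts} gives
\[
(1+\kappa')|Q_0|+\kappa'|A(Q)|\le(1+o(1))\,n.
\]
Thus \eqref{cost} is at most $(\beta'+o(1))n$, uniformly in $Q$. Letting $\kappa'\uparrow\kappa$ completes the proof.
\end{proof}

Together, Theorems \ref{t2} and \ref{t3} give the order of $\log p_d(n)$ with no restriction on $d$ and $n$.

\begin{corollary}\label{cor}
There are absolute constants $c,C>0$ such that for all $d\ge2$ and $n\ge2$,
\[
c\log\Big(2+\frac d{\log n}\Big)\le\frac{\log p_d(n)}{n^{1-1/d}}\le C\log\Big(2+\frac d{\log n}\Big).
\]
\end{corollary}

\begin{proof}
Any sequence of pairs $(d,n)$ has a subsequence that is constant, or has $d$ fixed and $n\to\infty$, or falls under one of the four cases of Theorem \ref{t3}. In each case, the quotient of the middle expression by $\log(2+d/\log n)$ has a finite positive limit along a further subsequence. So this quotient is bounded away from $0$ and $\infty$.
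\end{proof}

\end{document}
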